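\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\DeclareMathOperator{\val}{val}

\title{A Short Proof Of The $7$-Vertex Condition For Generalised
  Quadrangles Of Order $(s,s^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $t$-vertex condition is a combinatorial approximation to the
symmetry of rank 3 graphs. Reichard proved that it holds with $t=5$
for the point graph of any generalised quadrangle, and with $t=7$ if
the quadrangle has order $(s,s^2)$.

We derive both results, together with Pech's strengthening to
$(3,7)$-regularity, from one double count and one short lemma on
graphs without an induced $K_4-e$. No graph types have to be listed
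or counted individually.
\end{abstract}

\section{Introduction}

A graph satisfies the $t$-vertex condition of Hestenes and Higman
\cite{HesH71} if the numbers of subgraphs on at most $t$ vertices
through two given vertices reveal only whether these two are equal,
adjacent or non-adjacent. Rank 3 graphs have this property for every
$t$. Klin \cite{FarKM94} conjectured that for a sufficiently large
constant $t_0$ no other graphs satisfy the $t_0$-vertex condition.
Generalised quadrangles have entered this subject three times; see
\cite{BroIK} for a wider survey.
\begin{enumerate}
\item Higman \cite{Hig71} observed that their point graphs satisfy the
  $4$-vertex condition.
\item Reichard \cite{Rei15} proved Theorems~\ref{thm:5}
  and~\ref{thm:7} below. As some quadrangles of order $(s,s^2)$ have
  point graphs which are not of rank 3, he concluded that $t_0\ge 8$.
\item Pech \cite{Pec21} extended these theorems to partial
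  quadrangles, and showed that in the second one three vertices may be
  fixed instead of two.
\end{enumerate}

Our purpose is to give a simpler proof of these results.

\begin{theorem}[Reichard]\label{thm:5}
The $5$-vertex condition holds in the point graph of every generalised
quadrangle.
\end{theorem}

\begin{theorem}[Reichard]\label{thm:7}
The $7$-vertex condition holds in the point graph of every generalised
quadrangle of order $(s,s^2)$.
\end{theorem}

Both follow from the next statement, which expresses Pech's extensions
in terms of graphs. The terminology is explained in
Sections~\ref{sec:iso} and~\ref{sec:tvc}.

\begin{theorem}[Pech]\label{thm:general}
Let $k\in\{2,3\}$. Every diamond-free $k$-isoregular graph is
$(k,2k+1)$-regular, and so satisfies the $(2k+1)$-vertex condition.
\end{theorem}

We start from an idea of Reichard \cite{Rei00}: when copies of a small
graph are counted in a $k$-isoregular graph, a vertex of valency at
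most $k$ can be deleted from the small graph. In our setting the same
argument also deletes a vertex of any valency whose neighbours form a
clique. The new ingredient is Lemma~\ref{lem:key}, which says that one
of these two deletions is always available. Thus no cases are left
over. All facts needed for the three theorems are proved below,
including the classical ones about quadrangles.

\section{Isoregular graphs}\label{sec:iso}

Graphs are finite and simple. For a set $S$ of vertices of a graph
$\Gamma$, we write $\Gamma[S]$ for the induced subgraph. The
{\em valency} $\val_\Gamma(S)$ is the number of vertices adjacent to
every element of $S$; in particular
$\val_\Gamma(\emptyset)=|V(\Gamma)|$.

\begin{define}
A graph $\Gamma$ is {\em $k$-isoregular} if, for $|S|\le k$, the
number $\val_\Gamma(S)$ is determined by the isomorphism class of
$\Gamma[S]$.
\end{define}

For $k=2$ this is strong regularity, and we write $\lambda$ and $\mu$
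for the valencies of an edge and of a non-edge.

\begin{define}
A {\em diamond} is a graph $K_4-e$, with four vertices and five edges.
A graph is {\em diamond-free} if none of its induced subgraphs is a
diamond.
\end{define}

We need two standard properties of such graphs.

\begin{lemma}\label{lem:clique}
Let $\Gamma$ be diamond-free.
\begin{enumerate}
\item[(a)] A vertex outside a maximal clique $C$ has at most one
  neighbour in $C$.
\item[(b)] If $\Gamma$ is $2$-isoregular, then every clique $S$ with
  $|S|\ge2$ has valency $\lambda+2-|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vertex $p\notin C$ has a non-neighbour $c\in C$. If it had two
neighbours $a,b\in C$, then $\{p,a,b,c\}$ would induce a diamond.

(b) Extend $S$ to a maximal clique $C$. By (a), all common neighbours
of two vertices of $S$ lie in $C$. Hence $|C|=\lambda+2$ and
$\val_\Gamma(S)=|C|-|S|$.
\end{proof}

\section{The $t$-vertex condition}\label{sec:tvc}

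An {\em embedding} of one graph in another is an isomorphism onto an
induced subgraph. A {\em graph type} $(T,R)$ is a graph $T$ with a set
$R\subseteq V(T)$ of {\em fixed} vertices; the remaining vertices are
{\em additional}. Given an embedding $f\colon T[R]\to\Gamma$, let
$N(T,f)$ be the number of embeddings $T\to\Gamma$ which extend $f$.

\begin{define}[\cite{Pec21}]
A graph $\Gamma$ is {\em $(k,t)$-regular} if $N(T,f)$ is independent
of $f$ for each graph type $(T,R)$ with $|R|\le k$ and $|V(T)|\le t$.
It satisfies the {\em $t$-vertex condition} if it is $(2,t)$-regular.
\end{define}

In \cite{Rei15} the condition is stated for the images of these
embeddings. The two versions are equivalent, since the number of
images is $N(T,f)$ divided by the number of automorphisms of $T$ which
fix $R$ pointwise.

The following identity is the double count behind Reichard's criterion
\cite{Rei00}, stated without any bound on the valency of the deleted
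vertex.

\begin{lemma}\label{lem:delete}
Let $z$ be an additional vertex of $(T,R)$, let $A$ be its set of
neighbours, and put $T'=T-z$. For $B\subseteq V(T')$, let $T_B$ be the
graph obtained from $T'$ by adding $z$ with set of neighbours $B$, so
that $T_A=T$. Suppose that every set inducing a copy of $T[A]$ in
$\Gamma$ has valency $a$. Then for every embedding
$f\colon T[R]\to\Gamma$,
\begin{equation}\label{eq:delete}
\sum_{A\subseteq B\subseteq V(T')} N(T_B,f)
  =\bigl(a-\val_{T'}(A)\bigr)\,N(T',f).
\end{equation}
\end{lemma}

\begin{proof}
We count the pairs $(g,p)$, where $g\colon T'\to\Gamma$ is an
embedding extending $f$, and $p$ is a common neighbour of $g(A)$
outside the image of $g$. For each $g$, the set $g(A)$ has $a$ common
neighbours, of which $\val_{T'}(A)$ lie in the image of $g$. This
gives the right hand side.

On the other hand, extending $g$ by $z\mapsto p$ gives an embedding of
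$T_B$ for exactly one set $B$, namely the set of all $b$ for which
$g(b)$ is adjacent to $p$. This set contains $A$, and every embedding
counted on the left arises from exactly one pair.
\end{proof}

\section{Generalised quadrangles}\label{sec:gq}

\begin{define}
Let $s,t\ge1$. A {\em generalised quadrangle of order $(s,t)$}
consists of a finite non-empty set of points and a family of subsets,
called lines, such that
\begin{itemize}
\item lines have $s+1$ points, and points lie on $t+1$ lines;
\item two distinct points lie on at most one line;
\item a point outside a line is collinear with exactly one of its
  points.
\end{itemize}
In its {\em point graph}, distinct points are adjacent if they are
collinear.
\end{define}

The two propositions of this section are classical, and the earlier
proofs rely on them as well. The count for three pairwise
non-collinear points goes back to Bose and Shrikhande \cite{BosS72}
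and Cameron \cite{Cam75}; see \cite[Section~1.2]{PaT84}.

\begin{proposition}\label{prop:2iso}
The point graph of a generalised quadrangle of order $(s,t)$ is
diamond-free and $2$-isoregular. It has $(s+1)(st+1)$ vertices, each
of valency $s(t+1)$, and $\lambda=s-1$, $\mu=t+1$.
\end{proposition}

\begin{proof}
The valency of a point is clear. The common neighbours of two points
of a line are the other $s-1$ points of that line. They are pairwise
adjacent, so there is no diamond. If $x$ and $y$ are distinct and
non-adjacent, each of the $t+1$ lines through $x$ carries exactly one
neighbour of $y$. Finally, sorting the points outside a line by their
neighbour on it shows that there are $(s+1)st$ of them.
\end{proof}

\begin{proposition}\label{prop:3iso}
If $t=s^2$, then the point graph is $3$-isoregular.
\end{proposition}

\begin{proof}
A triangle has valency $s-2$. A triple with two edges has valency $0$,
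since a common neighbour would complete a diamond. A triple
$\{x,y,z\}$ whose only edge is $xy$ has valency $1$, its common
neighbour being the neighbour of $z$ on the line $xy$.

For triples without edges, fix distinct non-adjacent points $x,y$. Let
$M$ be the set of their $t+1$ common neighbours, and let $Z$ be the
set of all other points adjacent to neither of them. Then
\[
|Z|=(s+1)(st+1)-2-2s(t+1)+(t+1)=s(s-1)(s^2+1).
\]
A point of $M$ has $s(t-1)$ neighbours in $Z$, namely those on the
$t-1$ lines through it which miss $x$ and $y$. The common neighbours
of any non-edge are pairwise non-adjacent, as there is no diamond. So
two points of $M$ form a non-edge, and their $t-1$ common neighbours
other than $x,y$ lie in $Z$. Writing $c_z$ for the valency of
$\{x,y,z\}$, that is, the number of neighbours of $z$ in $M$, we get
\begin{align*}
\sum_{z\in Z}c_z&=(t+1)s(t-1)=(s+1)|Z|,\\
\sum_{z\in Z}c_z(c_z-1)&=(t+1)t(t-1)=s(s+1)|Z|.
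\end{align*}
Hence $\sum_{z\in Z}(c_z-s-1)^2=0$, and $c_z=s+1$ for all $z\in Z$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{Finding a vertex to delete}

\begin{lemma}\label{lem:key}
Let $k\in\{2,3\}$. Let $T$ be a diamond-free graph of order
$n\le2k+1$, with at most $k$ fixed vertices and at least one
additional vertex. Then there is an additional vertex which has
valency at most $k$, or whose neighbours form a clique.
\end{lemma}

\begin{proof}
Assume that all additional vertices have valency at least $k+1$.

\smallskip\noindent
{\em Step 1: $T$ contains a clique of size $k+1$.}
An additional vertex $u$ has more neighbours than there are fixed
vertices, so it is adjacent to an additional vertex $v$. Their
valencies add up to more than $n$, so they have a common neighbour
$w$. This suffices unless $k=3$ and $\{u,v,w\}$ is a maximal clique.

In that case let $D$ be the set of the remaining vertices, so
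$|D|\le4$. Both $u$ and $v$ have at least two neighbours in $D$. By
Lemma~\ref{lem:clique}(a) it follows that $|D|=4$, and that each
vertex of $D$ is adjacent to exactly one of $u,v$ and not to $w$. Thus
$w$ has valency $2$ and is fixed. Hence at least two vertices of $D$
are additional, and to reach valency $4$ each of them must be adjacent
to all the rest of $D$. So $D$ spans at least five edges. As it does
not induce a diamond, it is a clique.

\smallskip\noindent
{\em Step 2: the required vertex.}
Let $C$ be a maximal clique with $|C|\ge k+1$. At most $k$ vertices
lie outside $C$, and by Lemma~\ref{lem:clique}(a) each has at most one
neighbour in $C$. They therefore have valency at most $k$, so all
additional vertices lie in $C$. There are at least $n-k$ additional
vertices, while the number of edges leaving $C$ is at most
$n-|C|<n-k$. Hence some additional vertex has all its neighbours in
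$C$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Gamma$ be diamond-free and $k$-isoregular. Suppose that $N(T,f)$
depends on $f$ for some graph type $(T,R)$ with $|R|\le k$ and
$|V(T)|\le2k+1$. Choose such a type with as few vertices as possible
and, subject to this, with as many edges as possible.

Since $N(T,f)$ is not always $0$, the graph $T$ embeds in $\Gamma$ and
is diamond-free. Since $N(T,f)$ is not always $1$, there is an
additional vertex. Let $z$ be the vertex given by Lemma~\ref{lem:key},
and let $A$ be its set of neighbours. All sets inducing a copy of
$T[A]$ in $\Gamma$ have the same valency, by isoregularity if
$|A|\le k$, and by Lemma~\ref{lem:clique}(b) otherwise. So
\eqref{eq:delete} holds.

Now $T'$ has fewer vertices than $T$, and each $T_B$ with $B$ properly
containing $A$ has the same vertices as $T$ and more edges. By the
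choice of $T$, the corresponding terms of \eqref{eq:delete} are
independent of $f$. Then so is the one remaining term $N(T,f)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:5} and~\ref{thm:7}]
By Proposition~\ref{prop:2iso}, Theorem~\ref{thm:general} applies with
$k=2$ to the point graph of any generalised quadrangle. If the order
is $(s,s^2)$, then by Proposition~\ref{prop:3iso} it applies with
$k=3$.
\end{proof}

\section{Discussion}

\subsection{The earlier proofs}

In \cite{Rei15} only vertices of small valency are deleted, and the
surviving types are excluded or counted in the geometry. For
Theorem~\ref{thm:5} this involves an enumeration of types on five
vertices. Theorem~\ref{thm:7} has a separate proof, with explicit
counts in six cases and their subcases when the additional vertices
form a clique, further counts when all but two of them do, and an
analysis of what remains. The use of a minimal counterexample and of
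Lemma~\ref{lem:clique}(a) is taken from that paper.

Pech \cite{Pec21} works within a categorical theory of composition and
decomposition of graph types. It reduces $(k,t)$-regularity of a
$k$-isoregular graph to the types which become $(k+1)$-connected when
their fixed vertices are joined to one another; see also
\cite{PecP19}. These types then still have to be determined and
checked. In the present proof Lemma~\ref{lem:delete} takes the place
of the decomposition theory, and Lemma~\ref{lem:key} deals with all
orders and all choices of fixed vertices at once.

\subsection{The $8$-vertex condition}

The bound $2k+1$ in Lemma~\ref{lem:key} cannot be raised. The graph
$K_{k+1,k+1}$ is diamond-free, and each of its vertices has $k+1$
pairwise non-adjacent neighbours. This matches a computer result in
\cite{Rei15}: in a certain quadrangle of order $(5,25)$ the number of
subgraphs $K_{4,4}$ on an edge is not constant, so the $8$-vertex
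condition fails there.

\section{Conclusion}

The $5$-vertex condition for all generalised quadrangles and the
$7$-vertex condition for those of order $(s,s^2)$ are two instances of
one induction. The geometry is needed only to exclude diamonds and to
count the common neighbours of at most three points.

\end{document}
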